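\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gr}{\operatorname{gr}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}
\begin{document}

\begin{center}
{\Large\bf Gauging twisted space-time symmetries:\\[2mm]
a classification of the admissible $r$-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gravitation is a gauge theory of the Poincar\'e symmetry, while on canonical
noncommutative space-time this symmetry is twisted. Chaichian, Oksanen, Tureanu
and Zet found that inserting covariant derivatives into the Abelian twist
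violates the twist condition. In this paper the gauging problem is solved for
every real triangular $r$-matrix of every space-time gauge group in three or more
dimensions, allowing the twist an arbitrary smooth local dependence on the field
strengths. An $r$-matrix can be gauged if and only if it involves at most one
space-time direction or is the inverse of a nondegenerate coboundary. In both
cases a covariant twist is constructed to all orders. The second case never
occurs for the Poincar\'e, (anti-)de Sitter, conformal or Very Special Relativity
groups, with or without internal symmetries. For the Poincar\'e group the
obstruction is present already on vacuum plane waves. The second case does occur
for a subgroup of the Weyl group, where it gives an associative, generally
covariant $\star$-product with noncommuting coordinates.
\end{abstract}

\section{Introduction}

Arguments from quantum measurement \cite{DFR} and from open string theory
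\cite{SW} suggest that the coordinates of space-time cease to commute at very
short distances. The simplest model is
\begin{equation}
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}\ ,
\end{equation}
with constant $\theta^{\mu\nu}$. Its Moyal product is produced by the Abelian twist
\begin{equation}\label{abelian}
\mathcal F=e^{-\frac i2\theta^{\mu\nu}\partial_\mu\otimes\partial_\nu}\ ,
\end{equation}
and field theories built with it are invariant under the twisted Poincar\'e
algebra \cite{CKNT}. This algebra has many other twists, some of which give
Lie-algebraic or quadratic commutation relations \cite{Zak,LW}.

Since gauging the ordinary Poincar\'e symmetry yields gravitation
\cite{Kibble,Hehl}, one would like to gauge the twisted one. Chaichian, Oksanen,
Tureanu and Zet \cite{COTZ}, following an analysis of internal symmetries
\cite{CTZ}, considered the element
\begin{equation}\label{ansatz}
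\T=e^{-\frac i2\theta^{\mu\nu}\nabla_\mu\otimes\nabla_\nu+\mathcal O(\theta^2)}\ .
\end{equation}
They found that it violates the twist condition at second order, also when
monomials in $\nabla$ are added to the exponent at that order. They concluded that
no covariant twist exists. They left open the unification of internal and
Poincar\'e symmetries under one twist, and suggested gauging a residual symmetry
or Very Special Relativity \cite{VSR} instead.

The computation in \cite{COTZ} concerns one twist and keeps its first order term
fixed. Covariance does not fix that term. For example, terms
$\theta R\,\Sigma\otimes\Sigma$, with $R$ the curvature and $\Sigma$ the Lorentz
generators, are allowed, and they enter the twist condition at the same order as
the obstruction.

Other work has clarified what associativity demands of a given connection. The
connection appearing at first order in a covariant product of forms or tensors
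must be flat along the symplectic leaves \cite{Hawkins,BM,MZ,COTZ2}. Associative
covariant products have accordingly been obtained by adding a flat symplectic
connection \cite{Vass} or commuting vector fields \cite{AC} to the gravitational
field. Recent gauge theories for general Poincar\'e twists keep the twist fixed and
deform the gauge transformations \cite{MT,BorM}. These results do not decide
whether some twist can be built from the gauge fields themselves, in particular
when the local Lorentz symmetry is twisted and not manifest.

In this paper we decide the question without an ansatz, for any space-time gauge
group in dimension $n\ge3$. We show that \emph{a real triangular $r$-matrix is the
flat limit of a covariant twist if and only if it involves at most one space-time
direction or is the inverse of a nondegenerate coboundary}. To our knowledge this
classification is new. The necessity proof uses ideas familiar from local BRST
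cohomology, namely the algebraic Poincar\'e lemma and the special role of Killing
vectors \cite{Wald,BBH}. The versions we need are proved below. The existence proof
uses the quantization theorems of Drinfeld \cite{Drinfeld} and Fedosov
\cite{Fedosov}, together with a symplectic form of the kind known from fat bundles
\cite{Weinstein,Xu2}. Fedosov's method has been used to produce twists of Lie
algebras \cite{ESW} and the Rankin--Cohen deformation on the frame bundle of a line
\cite{BTY}, which is a one-dimensional relative of our second case.

In Section~\ref{sec:comm} we write the commutative gauge theories on the frame
bundle. In Section~\ref{sec:twists} covariant twists are defined.
Section~\ref{sec:loc} derives two consequences of locality, and
Section~\ref{sec:class} uses them to prove the classification.

Section~\ref{sec:poinc} is devoted to the Poincar\'e symmetry. We show there that
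the obstruction persists when the twist condition is imposed only on vacuum plane
waves. It also persists when $\theta^{\mu\nu}$ carries world indices, when
Wilson lines of bounded length are then admitted, and when the Lorentz generators
have an orbital part.

\section{Commutative gauge theories on the frame bundle}\label{sec:comm}

Let $G$ be a Lie group and $H$ a closed matrix subgroup, with Lie algebras $\g$ and
$\h$, and let
\[
n=\dim G/H\ge3\ .
\]
We choose a basis with $[T_A,T_B]=c^C_{AB}T_C$. The gauge field is a Cartan
connection \cite{Sharpe} on a principal $H$-bundle $q:P\to M$ over the
$n$-dimensional space-time. This is an $H$-equivariant $\g$-valued one-form
$\varpi=\varpi^AT_A$ which is a coframe on $P$ and reproduces the generators of
$\h$. For the Poincar\'e group, $P$ is the bundle of Lorentz frames and $\varpi$
consists of the tetrad and the spin connection. An internal group $K$, with its
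Yang--Mills field, is included by passing to $G\times K$ and $H\times K$.

Let $X_A$ be the vector fields on $P$ dual to $\varpi^A$, and put
$X_\xi=\xi^AX_A$ for $\xi\in\g$. The components of a matter field are functions on
$P$. In the Poincar\'e case the $X_A$ act on them as the covariant derivatives
$\nabla_a$ and, up to a constant factor, as the spin matrices $\Sigma_{ab}$. Their
commutators are
\begin{equation}\label{comm}
[X_A,X_B]=(c^C_{AB}-F^C_{AB})X_C\ ,\qquad
F=\ud\varpi+\tfrac12[\varpi,\varpi]\ .
\end{equation}
The field strength $F$, which comprises curvature and torsion, is horizontal:
\begin{equation}\label{hor}
F(X_\xi,X_\eta)=0\quad\text{if }\xi\in\h\ .
\end{equation}

A fluctuation $h$ of $\varpi$ is a horizontal equivariant $\g$-valued one-form. An
infinitesimal gauge transformation, general coordinate transformations included,
is an $H$-invariant vector field $Z=\epsilon^AX_A$, acting by
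$\delta_\epsilon\varpi=\Lie_Z\varpi$. Both $h$ and $\epsilon$ are arbitrary sections
of vector bundles over $M$.

Flat space-time is $P=G$ with its Maurer--Cartan form. There the $X_A$ are
left-invariant, and
\begin{equation}\label{gauge}
\delta_\epsilon\varpi=\ud\epsilon+[\varpi,\epsilon]\ .
\end{equation}
The right-invariant vector fields $Z_\xi$, $\xi\in\g$, are the Killing vectors.
They preserve $\varpi$, commute with every $X_A$, span each tangent space of $G$,
and obey $[Z_\eta,Z_\xi]=Z_{[\xi,\eta]}$.

\section{Covariant twists}\label{sec:twists}

We count orders in the noncommutativity with a formal parameter $t$, and write
$X_I=X_{A_1}\cdots X_{A_j}$. A \emph{covariant element} is a series
\begin{equation}\label{element}
\T^{-1}=1\otimes1+\sum_{m\ge1}t^m\sum_{I,J}C_m^{IJ}\,X_I\otimes X_J\ ,
\end{equation}
with finitely many terms at each order. Each coefficient $C^{IJ}_m$ is an arbitrary
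smooth complex function of finitely many of the quantities $X_LF^C_{AB}$, defined
in a neighbourhood of zero. The element defines a product of functions on $P$,
\begin{equation}
f\star g=fg+\sum_{m\ge1}t^m\sum_{I,J}C_m^{IJ}(X_If)(X_Jg)\ .
\end{equation}
We call $\T$ a \emph{covariant twist} if this product is associative, with unit
$1$, for every gauge field and wherever it is defined.

This is the twist condition for the Hopf algebroid of differential operators on
$P$ \cite{Xu1}. It follows from the Hopf algebra twist condition used in
\cite{COTZ}, so our negative results apply to both notions. Nothing changes if
associativity is required only for components of matter fields, since sums of
these realize every finite jet at a point of $P$.

No $H$-invariance is imposed on the coefficients. This is essential, because
$\theta^{ab}$ is not Lorentz invariant. In flat space the choice
$\T=\exp(-\frac{it}2\theta^{ab}X_a\otimes X_b)$ gives the Moyal product with the
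same matrix $\theta^{ab}$ in every inertial frame. The Lorentz generators then act
on products through the twisted coproduct of \cite{CKNT} (cf.\ \cite{Piac}).

Associativity at first order makes the leading commutator a derivation in each
argument. We therefore consider only elements with
\begin{equation}
f\star g-g\star f=it\,\pi(\ud f,\ud g)+\mathcal O(t^2)\ ,\qquad
\pi=\pi^{AB}X_A\otimes X_B\ ,
\end{equation}
where $\pi^{AB}=-\pi^{BA}$. Associativity at second order implies the Jacobi
identity for $\pi$. In the cyclic sum of double brackets the second derivatives
combine into the commutators \eqref{comm}, and the identity reads
\begin{equation}\label{jacobi}
\sum_{\mathrm{cyclic}(ABC)}\Bigl(\pi^{AD}X_D\pi^{BC}
+\pi^{AD}\pi^{BE}\bigl(c^C_{DE}-F^C_{DE}\bigr)\Bigr)=0\ .
\end{equation}
All our obstructions use only this identity and the covariance of $\pi$. They are
thus independent of the higher orders of $\T$.

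In flat space the $\pi^{AB}$ are constants $r^{AB}$, which we take to be real, as
they are for a Hermitian product. Then \eqref{jacobi} is the classical
Yang--Baxter equation, and $r=r^{AB}T_A\otimes T_B$ is a triangular $r$-matrix. We
say that $r$ \emph{can be gauged} if it arises in this way from a covariant twist.

The image of $r$, viewed as a map $\g^*\to\g$, is a subalgebra $\f$, called the
carrier. On $\f$ the inverse $r^{-1}$ is a nondegenerate two-cocycle
\cite{Drinfeld}. The number of space-time directions involved in $r$ is
\begin{equation}
k(r)=\dim W\ ,\qquad W=\f/(\f\cap\h)\subset\g/\h\ .
\end{equation}
The flat commutator of scalar fields is governed by the projection $\theta^{ab}$ of
$r$ to $\Lambda^2(\g/\h)$. This projection lies in $\Lambda^2W$, so $\theta\ne0$
requires $k(r)\ge2$.

\section{Two consequences of locality}\label{sec:loc}

We first linearize the Jacobi identity, in a setting general enough for all our
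applications. Let $\pi_0$ be a real Poisson bivector on $P$, with bracket
$\{\,,\}$. Let the fluctuations $h$ and the gauge parameters $\epsilon$ be arbitrary
smooth sections of two vector bundles over $M$. Suppose that we are given three
linear maps, which produce a complex bivector $\dot\pi[h]$ on $P$, a fluctuation
$\delta_\epsilon$, and a vector field $Z_\epsilon$ on $P$. We assume that they are
local: each vanishes over any open subset of $M$ on which its argument vanishes.
We also assume the linearized Jacobi identity and linearized covariance,
\begin{gather}
\sum_{\mathrm{cyclic}}\Bigl(\{f_1,\dot\pi[h](\ud f_2,\ud f_3)\}
+\dot\pi[h](\ud f_1,\ud\{f_2,f_3\})\Bigr)=0\ ,\label{linJ}\\
\dot\pi[\delta_\epsilon]=\Lie_{Z_\epsilon}\pi_0\ .\label{linC}
\end{gather}

Let $u\in P$ be a point near which $\pi_0$ has constant rank. Suppose that the
tangent space of the symplectic leaf through $u$ projects onto a subspace of
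$T_{q(u)}M$ of dimension at least two. We work in a neighbourhood of $u$ in which
this remains true and in which the leaves are the connected level sets of Casimir
functions of $\pi_0$.

Putting two Casimir functions $z,z'$ into \eqref{linJ} shows that
$\dot\pi[h](\ud z,\ud z')$ is constant on each leaf. For any point $u_1$, choose
$u_2$ on the same leaf with $q(u_2)\ne q(u_1)$. Multiply $h$ by a function equal to
one near $q(u_1)$ and to zero near $q(u_2)$. This leaves the value at $u_1$
unchanged and makes the value at $u_2$ zero. Hence
\begin{equation}
\dot\pi[h](\ud z,\ud z')=0\ .
\end{equation}

For a fixed Casimir function $z$, the vector field $Yf=\dot\pi[h](\ud f,\ud z)$ is
therefore tangent to the leaves. With $f_3=z$, equation \eqref{linJ} becomes
$Y\{f_1,f_2\}=\{Yf_1,f_2\}+\{f_1,Yf_2\}$. So on the leaf through $u$ we have
$Y=\pi_0(\beta[h],\,\cdot\,)$, where $\beta[h]$ is a \emph{closed} one-form, linear
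and local in $h$. For $h=\delta_\epsilon$, equation \eqref{linC} gives
$Yf=\{Z_\epsilon z,f\}$, that is,
\begin{equation}\label{exact}
\beta[\delta_\epsilon]=\ud(Z_\epsilon z)\quad\text{on the leaf}\ .
\end{equation}

Now let $\epsilon$ be a symmetry of the background, $\delta_\epsilon=0$. Choose a
two-dimensional disc through $u$ in the leaf which $q$ embeds in $M$. In it choose
a second point $u'$, and two arcs $\gamma_1,\gamma_2$ from $u'$ to $u$ which meet
only at their ends. Let $\rho$ be equal to one near $q(u)$ and to zero near
$q(u')$. Then $h=\delta_{\rho\epsilon}$ vanishes on an open set $O$ containing both
points.

The compact sets $q(\gamma_1)\setminus O$ and $q(\gamma_2)\setminus O$ are
disjoint. A partition of unity thus gives $h=h_1+h_2$, with $h_i$ vanishing near
$q(\gamma_i)$. Using in turn \eqref{exact}, locality, closedness and locality, we
find
\begin{equation}\label{loop}
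(Z_\epsilon z)(u)=\int_{\gamma_1}\beta[h]=\int_{\gamma_1}\beta[h_2]
=\int_{\gamma_2}\beta[h_2]=0\ .
\end{equation}
Since $z$ was arbitrary, we have shown the following.

\begin{result}{A}
Assume locality, \eqref{linJ} and \eqref{linC}. At a regular point of $\pi_0$ where
the leaf extends in at least two space-time directions, every symmetry
$Z_\epsilon$ of the background is tangent to the leaf.
\end{result}

The second consequence is algebraic. Let $\f\subset\g$ be a subalgebra and
$W=\f/(\f\cap\h)$. Let $\M$ be an $\f$-module which is the union of subspaces
$0=\M_{-1}\subset\M_0\subset\M_1\subset\cdots$ with
\begin{equation}\label{filt}
\f\,\M_j\subset\M_{j+1}\ ,\qquad(\f\cap\h)\,\M_j\subset\M_j\ .
\end{equation}
In the applications $j$ counts space-time derivatives. A basis $w_i$ of $W$ acts on
$\gr\M=\bigoplus_j\M_j/\M_{j-1}$ by commuting operators of degree one. With the
dual basis $w^i$, this defines the Koszul differential
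$\partial=\sum_iw^i\wedge w_i$ on $\Lambda W^*\otimes\gr\M$.

Suppose that this complex is exact in degrees $0,\dots,m$. The same then holds for
$(\Lambda\f^*\otimes\gr\M,\partial)$, which is a direct sum of copies of it,
shifted by non-negative degrees. Let $c$ be a Lie algebra cochain of $\f$, of degree
at most $m$ and with values in $\M_j$, $j\ge0$, such that $\ud c$ has values in
$\M_0$. Let $\bar c$ be its class modulo $\M_{j-1}$. The class of $\ud c$ in
$\M_{j+1}/\M_j$ is $\partial\bar c$, so $\partial\bar c=0$ and
$\bar c=\partial\bar c'$. For a representative $c'$ of $\bar c'$, the cochain
$c-\ud c'$ has values in $\M_{j-1}$ and the same differential as $c$. Repeating
this step until we reach $\M_{-1}=0$ gives the following.

\begin{result}{B}
If the Koszul complex is exact in degrees $0,\dots,m$, then every cochain $c$ of
degree at most $m$ for which $\ud c$ has values in $\M_0$ is a coboundary. In
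particular $\ud c=0$, and in degree zero $c=0$.
\end{result}

The hypotheses are inherited by $N\otimes\M$, filtered by $N\otimes\M_j$, for any
finite-dimensional $\f$-module $N$.

\section{Gauging a twisted space-time symmetry}\label{sec:class}

Suppose that $r$ can be gauged and that $k(r)\ge2$. We expand around flat space,
\[
\pi[\varpi+sh]=\pi_0+s\,\dot\pi[h]+\mathcal O(s^2)\ .
\]
The map $\dot\pi$ is a linear differential operator. It satisfies \eqref{linJ}
because $\pi$ is Poisson for every gauge field, and \eqref{linC} because $\pi$ is
built from $\varpi$ alone. The leaves of $\pi_0$ are tangent to the $X_\xi$,
$\xi\in\f$, and extend in $k(r)$ space-time directions. By (A) they are tangent to
all Killing vectors, and these span the tangent spaces of $G$. Therefore
\begin{equation}
\f=\g\ .
\end{equation}

It follows that $\pi^{AB}$ is invertible for weak fields. The Jacobi identity then
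says that the two-form $\Omega$ with $\Omega(X_A,X_B)=(\pi^{-1})_{AB}$ is closed. Its
flat value $\Omega_0$ has the components $r^{-1}$, and its linearization satisfies
\begin{equation}\label{linO}
\ud\dot\Omega[h]=0\ ,\qquad
\dot\Omega[\delta_\epsilon\varpi]=\Lie_Z\Omega_0=\ud\,i_Z\Omega_0\ .
\end{equation}

To exploit these equations, let $E$ be a finite-dimensional $H$-module. Let $\M(E)$
be the space of linear operators $\phi\mapsto\sum_I\langle a^I,X_I\phi\rangle$, with
constant complex coefficients $a^I$, acting on equivariant functions
$\phi:G\to E$. It is a $\g$-module, with $T_A$ acting as $X_A$. For forms on $G$
with components in $\M(E)$, the exterior derivative is the Lie algebra
differential.

In $X_I\phi$ the generators of $\h$ can be commuted to the right, where they act on
$\phi$ algebraically. The symmetrized derivatives in the remaining $n$ directions
can be prescribed freely at a point. Filtering by their number, we obtain
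\eqref{filt} and
\[
\gr\M(E)=S(\g/\h)\otimes E^*_{\mathbb C}\ .
\]
The Koszul complex of a polynomial ring in $n$ variables is exact in degrees below
$n$. Since $n\ge3$, statement (B) shows that closed one-forms and two-forms with
components in $\M(E)$ have primitives of the same kind.

The components of $\dot\Omega[h]$ are constant linear combinations of those of $h$
and of the $X_I\dot F$, where $\dot F=\ud h+[\varpi,h]$. They therefore lie in
$\M(E)$ with $E=(\g/\h)^*\otimes\g$. Hence $\dot\Omega[h]=\ud\alpha[h]$ for a
one-form $\alpha[h]$ with components in the same module. By \eqref{gauge} and
\eqref{linO}, the one-form $i_Z\Omega_0-\alpha[\delta_\epsilon\varpi]$ is closed and
has components in $\M(\g)$. So there is an operator $\chi\in\M(\g)$ such that, for
all $Z=\epsilon^AX_A$,
\begin{equation}
i_Z\Omega_0=\alpha[\delta_\epsilon\varpi]+\ud\chi[Z]\ .
\end{equation}
For a Killing vector the first term on the right vanishes. Moreover $Z_\eta$
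commutes with the $X_A$, so $Z_\eta\,\chi[Z]=\chi\bigl[[Z_\eta,Z]\bigr]$.
Consequently
\[
\Omega_0(Z_\xi,Z_\eta)=Z_\eta\,\chi[Z_\xi]=\chi[Z_{[\xi,\eta]}]\ .
\]
We evaluate this at the unit of $G$ and define $\mu(\xi)$ as the real part of
$\chi[Z_\xi]$ there. The result is
\begin{equation}\label{frob}
(r^{-1})_{AB}=\mu_C\,c^C_{AB}\ .
\end{equation}
Thus $r^{-1}$ is a nondegenerate coboundary on the whole of $\g$. A Lie algebra
which has such a coboundary is called a Frobenius algebra.

We now construct the twists in the cases that remain. Suppose first that
$k(r)\le1$. A horizontal two-form vanishes on a subspace which has at most one
non-vertical direction. By \eqref{comm} and \eqref{hor}, the map $\xi\mapsto X_\xi$
is thus a representation of $\f$ \emph{for every gauge field}. Drinfeld's theorem
\cite{Drinfeld} provides a twist
$\mathcal F\in(\mathcal U(\f)\otimes\mathcal U(\f))[[t]]$ with
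$\mathcal F^{-1}=1\otimes1+\frac{it}2r+\mathcal O(t^2)$. Replacing $\xi$ by $X_\xi$
in $\mathcal F$ gives a covariant twist to all orders, even in the Hopf algebra
sense.

Suppose next that $\f=\g$ and that \eqref{frob} holds. For any gauge field define
\begin{equation}\label{Omega}
\Omega=-\ud(\mu_A\varpi^A)\ ,\qquad
\Omega(X_A,X_B)=\mu_C\bigl(c^C_{AB}-F^C_{AB}\bigr)\ .
\end{equation}
This form is closed, and it is nondegenerate for $F$ in a neighbourhood of zero.
The connection on $P$ defined by $D^0_{X_A}X_B=\frac12[X_A,X_B]$ is torsion-free.
We correct it in the standard way,
\begin{equation}\label{conn}
\Omega(D_UV,V')=\Omega(D^0_UV,V')
+\tfrac13(D^0_U\Omega)(V,V')+\tfrac13(D^0_V\Omega)(U,V')\ .
\end{equation}
The correction is symmetric in $U$ and $V$, so $D$ is torsion-free. Furthermore,
$(D_U\Omega)(V,V')$ is one third of the cyclic sum of $(D^0_U\Omega)(V,V')$, which
vanishes because $\ud\Omega=0$.

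Fedosov's theorem \cite{Fedosov} assigns to a symplectic form $\Omega$ and a
torsion-free connection $D$ preserving it an associative unital $\star$-product
with $\pi=\Omega^{-1}$. Each order of this product is a universal finite sum of
contractions of $\Omega^{\pm1}$, of the curvature of $D$ and its covariant
derivatives, and of iterated covariant derivatives of the two factors. By
\eqref{comm}, \eqref{Omega} and \eqref{conn}, its coefficients in the frame $X_A$
are polynomials in $(\Omega^{-1})^{AB}$ and the $X_IF^C_{AB}$. It is therefore a
covariant twist \eqref{element}, and its flat $r$-matrix is $r$. We have proved our
main result.

\begin{result}{C}
Let $\dim G/H\ge3$. A real triangular $r$-matrix of $\g$ can be gauged if and only
if either {\rm(i)} $k(r)\le1$, or {\rm(ii)} $r$ is nondegenerate on $\g$ and
$r^{-1}$ is a coboundary. In these cases a covariant twist exists to all orders.
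In all other cases every covariant element with flat $r$-matrix $r$ violates
associativity at second order.
\end{result}

The bound on the dimension is sharp. For $G=\Real^2$ and trivial $H$, the form
$\varpi^1\wedge\varpi^2$ is always symplectic and Fedosov's construction applies,
although neither (i) nor (ii) holds.

Case (ii) includes twists with noncommuting coordinates. In four dimensions take a
null basis $T_+,T_-,T_1,T_2$ of translations. Let $L$ be the boost, $N_i$ the null
rotations, and $Q$ the sum of the transverse rotation and the dilatation. Their
nonzero commutators are
\begin{gather*}
[L,T_\pm]=\pm T_\pm\ ,\quad[N_i,T_-]=T_i\ ,\quad[N_i,T_j]=\delta_{ij}T_+\ ,\\
[Q,T_\pm]=T_\pm\ ,\quad[Q,T_1]=T_1+T_2\ ,\quad[Q,T_2]=T_2-T_1\ ,\\
[L,N_i]=N_i\ ,\quad[Q,N_1]=N_2\ ,\quad[Q,N_2]=-N_1\ .
\end{gather*}
This subalgebra of the Weyl algebra is of the type found in \cite{GGP} by
deforming Very Special Relativity. Let $\h$ be spanned by $L,Q,N_1,N_2$. Put
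$\mu(T_\pm)=1$ and $\mu(N_1)=\vartheta\ne0$, with $\mu$ zero on the other basis
elements. In the order $(L,Q,N_1,N_2;T_+,T_-,T_1,T_2)$ we find
\[
(\mu_Cc^C_{AB})=\begin{pmatrix}\mathsf B&\mathsf A\\-\mathsf A^T&0\end{pmatrix},
\qquad
\mathsf A=\begin{pmatrix}1&-1&0&0\\1&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},
\]
where the only nonzero entries of $\mathsf B$ above the diagonal are
$\mathsf B_{LN_1}=\vartheta$ and $\mathsf B_{QN_2}=-\vartheta$. Since $\mathsf A$ is
invertible, (ii) holds. The translation block of the inverse matrix is
$\mathsf A^{-1}\mathsf B(\mathsf A^{-1})^T$. With $v\wedge w=v\otimes w-w\otimes v$
it equals
\begin{equation}
\theta=\frac\vartheta2\bigl((T_+-T_-)\wedge T_1-(T_++T_-)\wedge T_2\bigr)\ ,
\end{equation}
which is nondegenerate. Inverting \eqref{Omega}, we obtain for scalar fields on a
curved background
\begin{equation}
f\star g-g\star f=it\,\bigl[(1-\theta\Phi)^{-1}\theta\bigr]^{ab}\,
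\nabla_af\,\nabla_bg+\mathcal O(t^2)\ ,\qquad\Phi_{ab}=\mu_CF^C_{ab}\ .
\end{equation}
The full product is associative to all orders wherever $\det(1-\theta\Phi)\ne0$. No
flatness condition and no field other than $\varpi$ is needed.

\section{Gauging the twisted Poincar\'e symmetry}\label{sec:poinc}

Let $\g$ consist of the translations and any subalgebra of the Lorentz algebra,
possibly in direct sum with an internal algebra. Given $\mu\in\g^*$, choose a
translation $v\ne0$ such that $\mu$ restricts on the translations to a multiple of
$\eta(v,\cdot)$. Lorentz generators are antisymmetric with respect to the Minkowski
metric $\eta$, so
\begin{equation}\label{degenerate}
\mu([\xi,v])=0\quad\text{for all }\xi\in\g\ .
\end{equation}
Hence $\g$ is not a Frobenius algebra. The same is true if $\g$ has a semisimple
direct summand, where we choose $v\neq0$ in that summand using its Killing form.
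From (C) we conclude:

\begin{result}{D}
Consider the Poincar\'e group, any of its subgroups containing the translations, or
the (anti-)de Sitter or conformal group, with or without an internal factor. An
$r$-matrix can be gauged if and only if $k(r)\le1$. In particular, no $r$-matrix
with $\theta^{ab}\ne0$ can be gauged.
\end{result}

This contains the conclusions of \cite{COTZ} for the Poincar\'e and translation
groups. It also covers the residual and Very Special Relativity groups, and
determines which $r$-matrices mixing internal and Poincar\'e generators can be
gauged. The surviving class is not empty. For instance, $\nabla_3$ commutes with
the rotation $X_{12}$ of the frame, so the exponential of
$\frac{it}2\nabla_3\wedge X_{12}$ is a twist on every Riemann--Cartan space.

One might hope that the twist condition could at least hold on solutions of
Einstein's equations. Argument (A) does not apply there, since solutions cannot be
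cut off, but (B) does. Let $G$ be the Poincar\'e group in four dimensions and let
$k(r)\ge2$. Consider the exact vacuum plane waves, with their Levi-Civita
connection and amplitude $s$, and write
\[
F=s\dot F+\mathcal O(s^2)\ ,\qquad\pi^{AB}=r^{AB}+s\,b^{AB}+\mathcal O(s^2)\ .
\]
Here $b^{AB}$ is a fixed linear combination of the $X_I\dot F$. Suppose that
\eqref{jacobi} holds at order $s$ for every such wave.

We use a basis of $\g$ in which the indices $i,j,l,m$ refer to $\f$ and
$\alpha,\alpha',\gamma$ to a complement. Then $r^{ij}$ is invertible, the other
components of $r$ vanish, and $c^\alpha_{ij}=0$. The $(i,\alpha,\alpha')$ component
of \eqref{jacobi} gives
\begin{equation}\label{c0}
X_lb^{\alpha\alpha'}+c^\alpha_{l\gamma}b^{\gamma\alpha'}
+c^{\alpha'}_{l\gamma}b^{\alpha\gamma}=0\ .
\end{equation}
If $b^{\alpha\alpha'}=0$, put $b^{i\alpha}=r^{il}\beta_l^\alpha$. The $(i,j,\alpha)$
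component is then $r^{il}r^{jm}$ times the equation
\begin{equation}\label{c1}
X_l\beta^\alpha_m+c^\alpha_{l\gamma}\beta^\gamma_m
-X_m\beta^\alpha_l-c^\alpha_{m\gamma}\beta^\gamma_l
-c^j_{lm}\beta_j^\alpha=\dot F^\alpha_{lm}\ .
\end{equation}
The last term on the left combines the two contributions
$r^{jl}b^{\alpha m}c^i_{lm}$ and $b^{\alpha m}r^{il}c^j_{ml}$ by means of the
Yang--Baxter equation. The left-hand sides of \eqref{c0} and \eqref{c1} are Lie
algebra differentials for $\f$, with coefficients tensored by $\Lambda^2(\g/\f)$
and $\g/\f$, respectively.

These equations are linear in $\dot F$, so they also hold for complex combinations
of plane waves. For any two-spinor $\lambda$, one such combination is the self-dual
wave \cite{PR}
\begin{equation}\label{wave}
\dot F(v,w)=\varphi(v,w)\,\varphi\,e^{ip\cdot x}\ .
\end{equation}
Here $p=\lambda\bar\lambda$ is a null vector, and $\varphi=\lambda\lambda$ is the
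null self-dual bivector, regarded also as a complex Lorentz generator.

On \eqref{wave}, each $X_I\dot F$ is $e^{ip\cdot x}$ times a polynomial in the frame
components of $\lambda$ and $\bar\lambda$. The polynomial belongs to the space $\M$
spanned by monomials with $\deg_\lambda=\deg_{\bar\lambda}+4$. Lorentz generators
preserve both degrees, and a translation $v$ multiplies by $i\ell_v$, where
$\ell_v=v\cdot\lambda\bar\lambda$. Filtering by $\deg_{\bar\lambda}$ gives
\eqref{filt}, with $\dot F$ in $\M_0$. Since $\lambda$ is arbitrary, our equations
hold as identities in $\M$.

The polynomial $\ell_v$ is irreducible unless $v$ is null. For a real null $v$ it is
a linear form in $\lambda$ times its conjugate, up to sign. Linearly independent
real vectors thus give coprime polynomials. Let $\ell_1,\ell_2,\dots$ correspond to
a basis of $W$. If $\ell_ia_j=\ell_ja_i$ with all $a_i\in\M$, coprimality of
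$\ell_1$ and $\ell_2$ gives $a_1=\ell_1a$ with $a\in\M$, and then $a_j=\ell_ja$ for
all $j$. Also, multiplication by $\ell_1$ is injective. The Koszul complex is
therefore exact in degrees zero and one.

Applying (B) to \eqref{c0} gives $b^{\alpha\alpha'}=0$. Applying it to \eqref{c1}
then gives $\dot F^\alpha_{lm}=0$. In other words, $\varphi(v,w)\varphi$ lies in the
complexification of $\f$ for all $v,w\in W$ and all $\lambda$.

For independent $v,w$ the real bivector $v\wedge w$ has a nonzero self-dual part,
so $\varphi(v,w)\ne0$ for generic $\lambda$. The corresponding $\varphi$ span the
self-dual generators. Being real, $\f$ contains the whole Lorentz algebra. It then
contains a nonzero translation, and hence all translations. But every two-cocycle
of the Poincar\'e algebra is a coboundary \cite{Bargmann}, and so is degenerate by
\eqref{degenerate}. This contradicts the nondegeneracy of $r^{-1}$ on $\f$. Thus
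\eqref{jacobi} fails at order $s$ for some wave, and we have obtained:

\begin{result}{E}
For every covariant element of the four-dimensional Poincar\'e gauge theory with
$k(r)\ge2$, associativity fails at second order on exact vacuum plane waves of
arbitrarily small amplitude.
\end{result}

So far $\theta$ has carried frame indices, and the Lorentz generators have acted at
the point itself. The element \eqref{ansatz} can also be read with world indices,
and the Lorentz generators can be given an orbital part. To treat these variants
let $P=\Real^4\times H$. We now allow the coefficients of $\T$ to depend smoothly on
the point of $P$ and on finitely many derivatives of the fields. Associativity is
required for all fields near a reference configuration. In that configuration we
assume
\begin{equation}\label{world}
\pi_0=\theta^{\mu\nu}\partial_\mu\otimes\partial_\nu\ ,
\end{equation}
where the $\theta^{\mu\nu}$ are real functions on $P$, not all zero. We consider
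three situations.

\begin{itemize}
\item[(a)] The fields are the tetrad and the spin connection, with reference values
$e^a{}_\mu=\delta^a_\mu$ and $\omega_\mu{}^{ab}=0$, and $\theta^{\mu\nu}$ is
constant. The bivector $\pi$ is covariant under local Lorentz transformations and
under the $\theta$-preserving coordinate transformations
$\delta x^\mu=\theta^{\mu\nu}\partial_\nu\zeta$, for arbitrary functions $\zeta$.
The Lorentz group may be replaced by the stabilizer of $\theta$.

\item[(b)] There is no gravity, $H$ is an internal group of positive dimension, and
the reference field is $A_\mu=0$. The bivector $\pi$ is gauge covariant, and
$\theta^{\mu\nu}$ is arbitrary. For constant $\theta$ this is the situation of
\cite{CTZ}.

\item[(c)] The fields in (a) are supplemented by the Poincar\'e coordinates $y^a$ of
\cite{GN}, with reference value $y^a=x^a$. The bivector $\pi$ is generally and
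locally Lorentz covariant, and $\theta^{\mu\nu}$ is arbitrary. This admits the
orbital generators $y_a\nabla_b-y_b\nabla_a$, and with them the Lie-algebraic and
quadratic commutation relations, including $\kappa$-Minkowski space.
\end{itemize}

If $\T$ is a twist, the assumptions of (A) hold in each case at a point where
$\pi_0$ has maximal rank. The leaves of \eqref{world} there have dimension at least
two and lie in the slices $\Real^4\times\{\Lambda\}$, $\Lambda\in H$. But in each
case the reference configuration has a symmetry with a nonzero component along $H$.
In (a), the function $\zeta=\frac12\eta_{\mu\nu}x^\mu x^\nu$ generates the Lorentz
transformation $\delta x^\mu=\theta^\mu{}_\nu x^\nu$, which must be accompanied by
the same constant rotation of the frames. In (b) we take a constant gauge
transformation, and in (c) a Lorentz transformation about the origin. This
contradicts (A).

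In (a), strict locality can be relaxed. Suppose that $\pi$ is differentiable in the
fields and depends on them only within a fixed coordinate distance $\Delta$, as it
does when Wilson lines of bounded length are used. The leaves are complete affine
subspaces, so the proof of (A) can be carried out on a scale large compared with
$\Delta$. We take $u_2$ far from $u_1$, and we take for $\gamma_1,\gamma_2$ the two
halves of the boundary of a large square with opposite corners $u,u'$. All cut-off
functions are chosen constant within $3\Delta$ of these points. The
$\Delta$-neighbourhoods of the two arcs meet only within $2\Delta$ of $u$ and $u'$.
Hence $h$ splits as before and \eqref{loop} still holds. We conclude:

\begin{result}{F}
No twist exists in the situations {\rm(a)}, {\rm(b)} and {\rm(c)}. In {\rm(a)}
this remains true when the dependence on the fields has a finite range.
\end{result}

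The coordinate transformations cannot be omitted from (a). Without them one can fix
the local Lorentz gauge by orthonormalizing the coordinate frame, and use the Moyal
product in that gauge.

\section{Concluding remarks and perspectives}

We have determined which real triangular $r$-matrices of a space-time symmetry are
flat limits of covariant twists. The obstruction found in \cite{COTZ} has a general
cause. When a twist extends in two space-time directions, locality forces its
symplectic leaves to contain the symmetries of the background. For the Poincar\'e
group this cannot be achieved, and for a general group it can be achieved
precisely in the Frobenius case.

The argument also explains how the known associative constructions escape. The flat
symplectic connection of \cite{Vass} is a constrained field, whose fluctuations
cannot be cut off. A frame of commuting vector fields \cite{AC}, obtained from four
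scalar fields, leaves a background without Killing symmetries.

Our results have definite limits. They classify the first order terms of twists,
and not the complete twists up to equivalence. They assume smooth dependence on the
fields near flat space, so products which are singular there are not excluded. They
say nothing about noncommutativity that vanishes in flat space. They also leave
untouched the nonassociative geometries, and the theories in which the gauge
transformations themselves are deformed.

On the positive side, the requirement of a covariant twist with $\theta^{ab}\ne0$
now selects the gauge algebra: it must be a Frobenius algebra. The example of
Section~\ref{sec:class} shows that such algebras exist in four dimensions. It gives
up the full local Lorentz symmetry and involves the dilatation. We have constructed
its $\star$-product but not an action, and finding the gravitational dynamics
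compatible with this twist is the natural next problem.

\end{document}
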